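# Sharp onset and arbitrary patterns of extreme mixed-mode bursts in the Helmholtz-Duffing oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Extreme mixed-mode bursts were recently found numerically in the driven Helmholtz-Duffing oscillator, within a very narrow parameter range. We prove that, under a slow drive, such bursts exist throughout an explicit parameter region, and we determine its boundary. The control parameter is the ratio $\delta$ of damping to drive frequency, whose critical value $\delta_c$ follows from the area of a separatrix loop. For $\delta>\delta_c$, every trajectory settles in the deep well. For $\delta<\delta_c$, every sequence of quiet cycles and bursts occurs. Every finite pattern containing a quiet cycle is also repeated by an asymptotically stable solution on an open set of parameters. An explicit inequality guarantees that rare bursts pass the peak-over-threshold test. Finally, the action predicts inter-well excursions a fixed fraction of a drive period ahead, with no misses and exponentially few false alarms.

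## I. Introduction

Extreme events are rare, recurrent excursions of an observable far outside its usual range [1]. In forced oscillators they are usually found by scanning a parameter numerically, and are then attributed to a crisis or to intermittency [1,2]. A scan shows that the events occur at the sampled values. It does not show where they are impossible, or which sequences of events the system permits.

Sudharsan and Ramakrishnan [3] reported such an event in the Helmholtz-Duffing (H-D) oscillator. Mixed-mode oscillations (MMO) in the deeper well are interrupted by irregular bursts that visit the shallower well. The bursts qualified as extreme at $c_2=91.5464884$, but not at the values $10^{-7}$ away on either side. The authors also proposed the velocity as a precursor. Their evidence is numerical.

In this article, we prove that extreme mixed-mode bursts exist when the drive is slow. We obtain a sharp onset criterion, realize arbitrary burst patterns, and construct stable solutions that display them.

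Several earlier works are close to ours. Jaros and Perlikowski [4] relate the loss of intra-well motion to the static fold, in a limit where $\delta$ diverges. Our threshold holds at finite $\delta$ and lies below that fold. Averaging across a separatrix is described by Neishtadt [5], and Coppola and Rand [6] modelled chaos with a periodically disappearing separatrix. Loop areas were used to construct symbolic dynamics in slowly varying systems in Ref. [7]. Felmer, Martínez and Tanaka [8] constructed chaotic solutions with prescribed adiabatic profiles for an undamped equation, and we borrow their viewpoint. Stable orbits that cross separatrices are known in Hamiltonian systems [9]. Our shooting arguments are in the tradition of Refs. [10,11], and the idea of finding stable orbits where a horseshoe is destroyed comes from Ref. [12]. To our knowledge, the threshold and the burst theorems below are new.

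Section II introduces the model and states the results. Section III describes the mechanism and gives the proofs. Section IV treats prediction, and Sec. V discusses the scope of the results.

## II. Model and Dynamics

The H-D oscillator is

$$\ddot x+\mu\dot x+c_1x+c_2x^2+c_3x^3=F\cos\omega t,\tag{1}$$

with $c_1<0$ and $c_2,c_3,\mu>0$. Let $V$ be its potential, and put

$$x_0=-\frac{c_2}{3c_3},\qquad k=\frac{c_2^2}{3c_3}-c_1,\qquad \ell=\sqrt{k/c_3},\qquad x=x_0+\ell u .$$

From now on, dots refer to the fast time $\sqrt k\,t$ and primes to the slow time $\tau=\omega t$. Equation (1) becomes

$$\ddot u+\varepsilon\delta\dot u+u^3-u=g(\tau),\qquad g=r\cos\tau-b,\tag{2}$$

where $\varepsilon=\omega/\sqrt k$, $\delta=\mu/\omega$, $r=F/(k\ell)$ and $b=V_x(x_0)/(k\ell)$. We write $v=\dot u$ and $E=v^2/2+U$, with $U=u^4/4-u^2/2-gu$.

Set $\beta=1/\sqrt3$ and $g_c=2/(3\sqrt3)$. The signs of the $c_i$ give $0<b<g_c$. We assume

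$$g_c-b<r<g_c+b.\tag{3}$$

Thus the deep left well always exists, while the right well exists only in the *windows* $|\tau-2\pi j|<\tau_w$, where $\cos\tau_w=(b-g_c)/r$.

Freeze $g$ and remove the damping. In a window there is a saddle $s\in(-\beta,\beta)$, with $g=s^3-s$, between two centres $u_L<-\beta$ and $u_R>\beta$. With $\xi=u-s$, the separatrix is

$$v=\pm\xi q(\xi),\qquad q^2=1-3s^2-2s\xi-\xi^2/2 .$$

Its turning points are $-s\pm R$, where $R=\sqrt{2-2s^2}$. Integration gives the area of the left loop:

$$A_L=\tfrac43\sqrt{1-3s^2}-2\sqrt2\,g\theta,\qquad \frac{dA_L}{dg}=-2\sqrt2\,\theta,\qquad \theta=\arccos\frac{-2s}{R}.\tag{4}$$

The right loop has area $A_R(g)=A_L(-g)$. Let $I$ denote the area enclosed by a frozen orbit, which we call its action, and let $\nu$ be its inverse period. We need three facts.

**(F1)** By Eq. (4), $A_L$ is decreasing and convex. Hence $A_L+A_R\le A_*$, where $A_*=A_L(-g_c)=2\sqrt2\pi g_c$.

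**(F2)** A left-well orbit with a given right turning point $u_1$ gains area as $g$ decreases, because $U(u_1)-U(u)$ grows for $u<u_1$. In particular, between windows an orbit with $I<A_*$ lies in $u<\beta$.

**(F3)** For these orbits, and for orbits inside either well, $\nu$ strictly decreases with $I$. This follows from Schaaf's theorem [13]. The period around a nondegenerate centre of $\ddot u+f(u)=0$ increases with energy if, on the range of the orbits, $5f_{uu}^2-3f_uf_{uuu}>0$ wherever $f_u>0$, and $ff_{uu}<0$ wherever $f_u=0$. Here the first expression equals $126u^2+18$. On the left, the only zero of $f_u$ in range is $-\beta$, where $f>0>f_{uu}$. The right well follows by symmetry.

For $S=L,R$, define the weighted areas $G_S(\tau)=e^{\delta\tau}A_S(g(\tau))$. The critical ratio is

$$\boxed{\;\delta_c=\max_{|\tau|\le\tau_w}\frac{\ln[A_*/A_L(g(\tau))]}{2\pi-\tau_w+\tau}\;}\tag{5}$$

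Let $m$ be the minimum of $G_L$ on $[-\tau_w,\tau_w]$, first attained at $\tau_g$. Then $\delta<\delta_c$ is equivalent to $e^{2\pi\delta}m<G_L(\tau_w)$.

Suppose that this holds. Then $m<G_L(-\tau_w)$, and $G_L'>0$ on $[0,\tau_w)$, so $\tau_g\in(-\tau_w,0)$. Also $G_L(0)<e^{2\pi\delta}m$. There is therefore a unique $\tau_*\in(0,\tau_w)$ with $G_L(\tau_*)=e^{2\pi\delta}m$. Put

$$u_Q=s(\tau_*)<\beta,\qquad u_B=R(0)-s(0)>\beta,\qquad u_{\min}=u_L(\pi).$$

A *cycle* is an interval $2\pi j\le\tau\le2\pi(j+1)$. Given a small $\eta>0$, we call it *quiet* (Q) if $u<u_Q+\eta$ throughout. We call it a *burst* (B) if it has at least $c/\omega$ peaks above $u_B-\eta$.

**Theorem.** *Fix $c_1,c_2,c_3,F$ satisfying (3), a ratio $\delta>0$, and a small $\eta>0$. There are $\omega_0,c>0$ such that the following hold for $0<\omega<\omega_0$ and $\mu=\delta\omega$.*

*(a) If $\delta>\delta_c$, every solution eventually satisfies $|u-u_L(\tau)|<\eta$.*

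*(b) If $\delta<\delta_c$, every two-sided sequence of Q's and B's is the sequence of cycles of a bounded solution.*

*(c) If $\delta<\delta_c$, every finite word containing a Q is repeated by an asymptotically stable periodic solution at some frequency in $[\omega,(1+\eta)\omega]$, with the same $\delta$. Such a solution exists for all nearby values of the six parameters of Eq. (1).*

The bound $\omega_0$ does not depend on the sequence or the word. Every cycle that we construct is mixed-mode: it combines slow motion along the barrier with a number of fast oscillations of order $1/\omega$. Part (b) gives topological entropy at least $\ln2$ per drive period.

The peak-over-threshold (POT) test calls a peak extreme if it exceeds the mean peak by $n$ standard deviations [1,3].

**Corollary.** *Suppose that $\delta<\delta_c$ and*

$$u_B>\frac{u_Q+u_{\min}}2+\sqrt{1+n^2}\;\frac{u_Q-u_{\min}}2 .\tag{6}$$

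*For small $\eta$ there is $f_0>0$, independent of $\omega$, with the following property. On any stretch of the constructed solutions in which the fraction of burst cycles is below $f_0$, every burst has peaks above the POT threshold.*

Consider the values of Ref. [3]: $c_1=-1$, $c_2\approx91.5465$, $c_3=534.53$, $F=0.5$ and $\delta=0.1/0.42$. The formulas above give the following.

| $r$ | $b$ | $\tau_w$ | $s(0)$ | $G_L(0)$ | $u_{\min}$ | $u_B$ |
|---|---|---|---|---|---|---|
| 0.7441 | 0.3810 | 1.576 | −0.4612 | 0.0369 | −1.353 | 1.716 |

Condition (3) holds, and $\tau=0$ in Eq. (5) already gives $\delta_c>0.96>\delta$. At the phase $\tau\approx0.368$ where $s=-0.36$, we have $G_L>0.176$, whereas $e^{2\pi\delta}m\le e^{2\pi\delta}G_L(0)<0.166$. Hence $u_Q<-0.36$.

For $n=5$, the right side of (6) is therefore below $1.68$, and the Corollary applies. The burst height is $x_0+\ell u_B\approx0.128$. For comparison, the Weibull fit of Ref. [3] has upper endpoint $0.131$.

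## III. Emergence of the bursts: The Mechanism

As the drive rises, the left well shrinks until its separatrix meets the oscillation. The solution can then follow the saddle for a while before falling to either side. A later fall gives a larger action. The inequality $\delta<\delta_c$ says that this gain can outweigh one period of damping, so that the solution reaches the barrier again.

Below, each $o(1)$ estimate is established along arbitrary sequences of solutions with $\varepsilon\to0$, and is therefore uniform.

### A. Motion away from the separatrix

The function $\Lambda=E+\varepsilon\delta uv/2+\varepsilon^2\delta^2u^2/4$ satisfies

$$\Lambda'=-\tfrac\delta2(v^2+u^4-u^2-gu)-g'u\le-\tfrac\delta2\Lambda+C .$$

Thus all solutions enter a bounded set that is independent of small $\varepsilon$. There $E'=-\delta v^2-g'u$ is bounded, so the energies converge locally uniformly along a subsequence. We call the limit a *profile*.

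Where a profile avoids the saddle level, one-frequency averaging applies [14]. The integral of $v^2$ over a frozen period is $I$, so in the limit

$$J:=e^{\delta\tau}I=\text{const}.\tag{7}$$

If $I>0$, the number of revolutions is $\varepsilon^{-1}[\int\nu\,d\tau+o(1)]$. A profile inside well $S$ has $J<G_S$, and it meets the separatrix when $J=G_S$. In particular, *a profile cannot leave the separatrix into well $S$ while $G_S'<0$.*

*Proof of (a).* If (a) fails, translation by whole periods gives a profile that is bounded for all past times and is not identically at $u_L$.

Suppose that $I>A_*$ when some window closes. Going backward, (7) and (F1) keep the profile outside the separatrix while $I$ grows without bound. This is impossible, so $I\le A_*$ whenever a window closes.

Since $\delta>\delta_c$, Eq. (7) then gives $I<A_L$ throughout the next window. The profile therefore stays in the left well at all times, with constant $J$. Boundedness in the past forces $J=0$, a contradiction. ∎

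### B. Motion near the separatrix

We call $|u|<\beta$ the *strip* and $u=\pm\beta$ its *walls*. In a window, $\ddot u$ points out of the strip at a wall whenever $v=0$. Hence a solution that reaches a wall from inside crosses it transversally. A *pass* in well $S$ is a crossing of $u_S(\tau)$ directed away from the strip.

Put $p=\dot\xi$ and $H=p^2/2+W$, with $W=(3s^2-1)\xi^2/2+s\xi^3+\xi^4/4$. Up to $O(\varepsilon)$, $H$ is the energy above the saddle. Equation (2) gives

$$\dot H=-\varepsilon\delta p^2+\varepsilon s'W_s-\varepsilon^2(s''+\delta s')p.\tag{8}$$

For small $|H|$, the motion alternates between *stays*, where $|\xi|\le\rho$, and left or right *loops*. Each loop crosses its wall and makes one pass. Write $\Gamma_S=e^{-\delta\tau}G_S'$.

**Lemma 1.** *Fix a compact part of a window and $\kappa>0$. There are $\rho,h_0,C>0$ such that, for small $\varepsilon$ and while $|H|\le h_0$:*

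1. *A loop on side $S$ lasts a fast time at most $C$, and changes $H$ by $-\varepsilon\Gamma_S$ up to an error $\kappa\varepsilon$.*
2. *During a stay, $H$ varies by at most $\kappa\varepsilon$.*
3. *A stay with $|H|\ge\kappa\varepsilon$ throughout lasts a fast time at most $C\ln(1/\min|H|)$.*
4. *A stay with $H<0$ throughout ends on the side where it began. One with $H>0$ throughout ends on the other side.*

*Proof.* Integrated over fast time along a frozen homoclinic loop, $p^2$ gives $A_S$ and $W_s$ gives $-dA_S/ds$. The first two terms of (8) thus give $-\varepsilon\Gamma_S$. Omitting the part with $|\xi|\le\rho$ costs $O(\varepsilon\rho^2)$. Continuous dependence on the remaining finite time interval proves item 1.

During a stay, $Y=\xi p+\varepsilon\delta\xi^2/2$ satisfies

$$\dot Y=p^2-\xi W_\xi-\varepsilon^2(s''+\delta s')\xi\ge c_0(\xi^2+p^2)-O(\varepsilon^4),$$

with $c_0>0$. A stay lasts at most $O(1/\varepsilon)$, so the integral of $\xi^2+p^2$ over it is $O(\rho^2+\varepsilon^3)$. Also $|\dot H|=O(\varepsilon)(\xi^2+p^2)+O(\varepsilon^3)$. Taking $\rho$ small proves item 2.

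Since $|Y|+|H|=O(\xi^2+p^2)$, the hypothesis of item 3 makes $\dot Y$ at least a constant times $|Y|+\min|H|$. Integration proves item 3. Finally, $H<0$ excludes $\xi=0$, and $H>0$ excludes $p=0$. ∎

Call a stay *long* if it lasts a fixed slow time, and *low* if $H\le2\kappa\varepsilon$ at some instant. A long stay has $|H|<2\kappa\varepsilon$ throughout, by items 2 and 3. A stay that begins and ends on the same side is low, by item 4. A solution that remains in the strip for a fixed slow time makes a long stay, since the saddle is the only frozen orbit contained in the strip.

**Lemma 2.**

*(Capture.) Suppose that a long stay is followed by a loop on side $S$ at time $a$, with $G_S'(a)>0$. The profile then enters well $S$ with $J=G_S(a)$, and the solution does not touch the opposite wall on the way.*

*(Arrival.) Suppose that $G_S'<0$ and $H=o(1)$ on $[\sigma,\sigma']$. Then no loop on side $S$ in this interval, later than $\sigma+o(1)$, is followed by a low stay.*

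*Proof.* Suppose that $\Gamma_S\ge\Gamma>0$ locally, and take $\kappa\le\Gamma/10$. Let a low stay be followed by a loop on side $S$. By induction with items 1, 2 and 4, the later loops are on side $S$, and the stay after the $i$th loop has $H\le-i\varepsilon\Gamma/2$.

Summing the durations in item 3 shows that $H$ reaches any small fixed level $-h$ within slow time $O(h\ln(1/h))+o(1)$. Equation (7) applies from then on. Letting $h\to0$ proves the first claim.

If $G_S'<0$, the same argument runs backward in time from a low stay. It would give $H=-h$ inside $[\sigma,\sigma']$, contrary to $H=o(1)$. ∎

### C. Flights between visits to the barrier

A *flight* in well $S$ departs at a time $a$ with $G_S'(a)>0$ and carries $J=G_S(a)$. It arrives at the first later time $a^+$ with $G_S(a^+)=J$. It is *regular* if $G_S'(a^+)<0$, which is an open condition on $a$. Define

$$\Phi(a)=\int_a^{a^+}\nu\big(G_S(a)e^{-\delta\tau},g(\tau)\big)\,d\tau .$$

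Increasing $a$ shrinks the integration interval and, by (F3), lowers the integrand. Thus $\Phi$ *is strictly decreasing.*

Consider a continuous family of solutions indexed by $\lambda$ in a compact interval. We say that it is *split on* $[\sigma,\sigma']$, within a window, if two conditions hold. All members lie in the strip at time $\sigma$. The two end members first leave it through opposite walls, no later than $\sigma'$.

Let $e(\lambda)$ be the exit time, and choose $\sigma''>\sigma'$ in the same window. Exits are transversal, so the function

$$\pm\max\{\sigma''-e(\lambda),0\},\tag{9}$$

signed according to the wall, is continuous. It takes both signs. Hence any prescribed interval of exit times in $(\sigma',\sigma'')$, through either wall, is swept out by a subfamily.

**Proposition 1.** *Let $[a_1,a_2]$ be a short interval of regular departure times for well $S$. Choose $\sigma_1<\sigma_2<\sigma_3$ slightly later than $a_1^+$, so that $G_S'<0$ on $[a_2^+,\sigma_3]$. Let $N$ be an integer with $\varepsilon N$ in a fixed compact subset of $(\Phi(a_2),\Phi(a_1))$.*

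*For small $\varepsilon$, every family split on $[\sigma,\sigma']$, where $\sigma'<a_1$ in the window of departure, has a subfamily split on $[\sigma_1,\sigma_3]$. Its members leave the strip through wall $S$ during $[a_1,a_2]$. From then until $\sigma_1$, they make exactly $N$ passes and avoid the opposite wall.*

*Proof.* By (9), restrict to a subfamily $\lambda\in[0,1]$ with exits through wall $S$ at times in $[a_1,a_2]$, with $e(0)=a_1$ and $e(1)=a_2$. By Lemma 2, each member follows the flight that departs at $e(\lambda)$.

Let $T$ be the first later contact with the opposite wall. By (F2), this cannot occur before arrival, up to $o(1)$. Between arrival and $\min(T,\sigma_3)$ we have $H=o(1)$. Indeed, the profile cannot re-enter well $S$, and any other departure from the separatrix would cross the opposite wall.

The time between passes diverges as $H\to0$. The number of passes before $\min(T,\sigma_3)$ is therefore $\varepsilon^{-1}[\Phi(e(\lambda))+o(1)]$. All these passes are transversal, because the action is bounded below.

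Let $D$ be the set of $\lambda$ for which pass number $N+1$ occurs before $T$ and no later than $\sigma_3$. By transversality, $D$ is closed. It contains $0$, whereas the member $\lambda=1$ makes fewer than $N$ passes. At $\lambda_1=\max D$, pass $N+1$ occurs exactly at $\sigma_3$, since otherwise $D$ would extend further.

Any earlier loop of this solution after its arrival is on side $S$, and is followed by a stay that ends on side $S$. That stay is low. By Lemma 2, no such loop occurs later than $a_1^++o(1)$. Thus the member $\lambda_1$ makes exactly $N$ passes before $\sigma_1$, lies in the strip during $[\sigma_1,\sigma_2]$, and exits through wall $S$.

Now increase $\lambda$. As long as the solution lies in the strip throughout $[\sigma_1,\sigma_2]$, transversality preserves both the count $N$ and the inequality $T>\sigma_2$. These cannot persist up to $\lambda=1$, so there is a first $\lambda_2>\lambda_1$ at which a wall is touched during $[\sigma_1,\sigma_2]$. The contact must be at $\sigma_1$ or $\sigma_2$. Three cases are impossible:

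- Contact with the opposite wall at $\sigma_1$ would be a tangency from inside.
- Contact with wall $S$ at $\sigma_1$ would be a loop followed by a long stay, which Lemma 2 excludes.
- Contact with wall $S$ at $\sigma_2$ would give pass $N+1$ at $\sigma_2+O(\varepsilon)$, so that $\lambda_2\in D$.

Hence the member $\lambda_2$ exits through the opposite wall at $\sigma_2$, and $[\lambda_1,\lambda_2]$ is the required subfamily. ∎

### D. Arbitrary sequences of bursts

*Proof of (b).* We use three regular flights.

- The *quiet flight* lies in the left well and departs slightly after $\tau_*$. It arrives slightly before $2\pi+\tau_g$. It is regular because $G_L$ is analytic and $\tau_g$ is its first minimizer.
- The *burst flight* lies in the right well and departs slightly after $0$. It exists because $G_R'(0)>0$ and $G_R(\tau_w)=0$.
- The *return flight* lies in the left well. It departs later than both $\tau_*$ and the time $\sigma_3$ of the burst flight, and arrives before $2\pi+\tau_g$.

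By Sard's theorem, the last two can be chosen regular. Assign the quiet flight to Q, and the burst flight followed by the return flight to B. Both left flights arrive before the next crest of the drive, and all departures occur after a crest. Any order is therefore admissible.

At a crest, the segment $u=s(0)$, $|v|\le1$ gives a split family. Repeated use of Proposition 1 realizes every finite word. Only three flights occur, so one bound on $\varepsilon$ suffices. Compactness then realizes every two-sided sequence.

In a Q cycle with departure time $a$, the profile has $I\le A_L(g(a))$, including its portions along the barrier. When $g\ge g(a)$, the solution lies to the left of the saddle up to $o(1)$, and $s\le s(a)$. When $g<g(a)$, (F2) puts its right turning point below $s(a)$. Thus $u\le s(a)+o(1)<u_Q+\eta$.

In a B cycle, the right turning point starts arbitrarily close to $u_B$. It exceeds $u_B-\eta/2$ for a fixed slow time, which gives at least $c/\omega$ peaks above $u_B-\eta$. ∎

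### E. Stable bursting solutions

*Proof of (c).* We fix the numbers of passes and raise $\varepsilon$ until the quiet flight becomes impossible.

Give each flight a departure interval $[a_1,a_2]$ and a *marker* time. For the burst and return flights, the marker is $\sigma_1$. For the quiet flight, take $a_1<\tau_*<a_2$ close to $\tau_*$, and put the marker slightly after $2\pi+\tau_g$, where $G_L'>0$. Define $\Phi(\tau_*)$ by continuity from the right.

Choose a small $\gamma<\eta$ and a number $\psi$ for each flight, such that

$$\begin{aligned}&\Phi(a_2)<\psi<(1+\gamma)\psi<\Phi(a_1)&&\text{(burst and return)},\\&\Phi(a_2)<\psi<\Phi(\tau_*)<(1+\gamma)\psi&&\text{(quiet)}.\end{aligned}\tag{10}$$

Let $\varepsilon_1=\omega/\sqrt k$, $\varepsilon_2=(1+\gamma)\varepsilon_1$ and $N=\lfloor\psi/\varepsilon_1\rfloor$.

For a word of length $M$, let $P_\varepsilon$ be the map from $\tau=0$ to $\tau=2\pi M$. It is an analytic diffeomorphism with Jacobian $e^{-2\pi M\delta}$. Let $X(\varepsilon)$ consist of those fixed points whose solutions satisfy, for each flight of the word:

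- The solution lies in the strip from the previous marker until it exits through the correct wall at a time $e\in(a_1,a_2)$.
- From $e$ to the next marker, it avoids the opposite wall and makes $N$ passes.

These conditions are open.

*Step 1: the union of the sets $X(\varepsilon)$ over $[\varepsilon_1,\varepsilon_2]$ is compact, and $X(\varepsilon_2)$ is empty.*

Consider a periodic solution that satisfies the closed versions of the conditions. By Lemma 2, it follows the flight departing at $e$. For a quiet flight we have $e\ge\tau_*-o(1)$, because otherwise $J<m$ and the solution could not make a long stay after the marker.

Between arrival and the marker, $H=o(1)$. Where $G_S'<0$, this was shown above. Where $G_L'>0$, a profile that entered the well could not return to the separatrix by the marker. Hence $\varepsilon N=\Phi(e)+o(1)$. By (10), $e$ is not an endpoint of its interval, and $\varepsilon\ne\varepsilon_2$.

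Tangencies from inside are impossible. It remains to exclude contact with wall $S$ at a marker, which would be a loop followed by a long stay. For the burst and return flights, Lemma 2 excludes this.

At a quiet marker, $\Gamma_L>0$. For small $\kappa$, Lemma 1 would give $H\ge\kappa\varepsilon$ throughout the stay before that loop. This stay would be short and would begin on the right. The solution would thus have crossed the opposite wall, a contradiction. The closed conditions therefore imply the open ones.

*Step 2: each $X(\varepsilon)$ is finite.*

At a fixed point, $DP_\varepsilon$ is not the identity. By analyticity, the fixed set is locally either a point or an analytic arc. By compactness, non-isolated points of $X(\varepsilon)$ would form a closed curve. Its interior would be invariant, contradicting area contraction.

*Step 3: $X(\varepsilon_1)$ contains a point of nonzero fixed-point index.*

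Write $P=P_{\varepsilon_1}$. At $\tau=0$, use the coordinates $\xi$ and $w=v+\xi q(\xi)$. The frozen stable manifold is $w=0$, and the unstable manifold is $w=2\xi q(\xi)$.

Consider the rectangle $|\xi|\le\rho$, $|w|\le1$. Let $K$ be the compact set of its points whose solutions satisfy the closed conditions during $0\le\tau\le2\pi M$. These solutions begin and end with long stays. For $z\in K$, it follows that

$$w(z)=o(1),\qquad w(Pz)=2\xi(Pz)\,q(\xi(Pz))+o(1).\tag{11}$$

Every path from the bottom of the rectangle to the top is a split family. Apply Proposition 1 to each flight, using a departure interval to the right of $\tau_*$ for the quiet ones, and then apply (9). This gives a subpath in $K$ whose end members reach opposite walls at time $2\pi M$. By (11), the compact set

$$Z=\{z\in K: w(Pz)=w(z)\}$$

meets every such path.

The crossing lemma [15] states that a compact subset of a rectangle which meets every path from bottom to top contains a continuum joining the two other sides. On this continuum, (11) gives $\xi(Pz)=o(1)$. Hence $\xi(Pz)-\xi(z)$ vanishes somewhere on it, and $P$ has a fixed point in $K$. By Step 1, every such point lies in $X(\varepsilon_1)$.

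With $K$ unchanged, the same argument applies to every continuous map sufficiently close to $P$. Isolated fixed points of index zero can be removed by an arbitrarily small continuous perturbation. So some point of $X(\varepsilon_1)$ has nonzero index.

*Step 4: a stable point exists.*

Let $\varepsilon_0$ be the supremum of those $\varepsilon$ for which $X(\varepsilon)$ has a point of nonzero index. Such points persist under perturbation. By Step 1, $\varepsilon_1<\varepsilon_0<\varepsilon_2$, and they accumulate, as $\varepsilon\uparrow\varepsilon_0$, at a point of $X(\varepsilon_0)$ with index zero. This point has multipliers $1$ and $e^{-2\pi M\delta}$.

On its centre manifold, the map reduces to $y\mapsto y+\chi(y,\varepsilon)$, with $|\chi_y|<1$. Index zero means that $\chi$ has the same sign at both ends of a small interval. For suitable $\varepsilon<\varepsilon_0$, a point of nonzero index makes $\chi$ change sign inside that interval. Thus $\chi$ has an isolated zero at which it passes from positive to negative.

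This fixed point is asymptotically stable. Both the sign change and the open conditions on the cycles survive small changes of all six parameters. ∎

### F. The bursts are extreme

*Proof of the Corollary.* At a peak, $v=0$ and $\ddot u\le0$, so $u^3-u\ge-r-b$. Hence all quiet peaks lie in $[u_{\min},u_Q+\eta]$.

A distribution on $[y_1,y_2]$ with mean $\bar y$ has variance at most $(y_2-\bar y)(\bar y-y_1)$. Its mean plus $n$ standard deviations is therefore at most

$$\frac{y_1+y_2}{2}+\sqrt{1+n^2}\;\frac{y_2-y_1}{2}.$$

It remains to bound the contribution of the bursts. A quiet cycle has at least a constant times $1/\varepsilon$ peaks. Every cycle has $O(1/\varepsilon)$ peaks, as we now show. The velocity satisfies

$$\ddot v+\varepsilon\delta\dot v+(3u^2-1)v=\varepsilon g' .$$

Take consecutive zeros of $v$ between which $vg'\ge0$. Multiplying by $v$, integrating, and using Poincaré's inequality bounds their separation from below. Since $g'$ changes sign only twice per period, the claim follows.

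A fraction $f$ of burst cycles therefore contributes a fraction $O(f)$ of the peaks, all of them bounded. This shifts the threshold by $O(\sqrt f)$. By (6), the threshold stays below $u_B-\eta$ when $\eta$ and $f$ are small. ∎

## IV. Reliable indicator: Action

The precursor proposed in Ref. [3] is a rise in velocity shortly before a burst. The action gives a warning before the barrier has even formed.

Observe $(u,v)$ at a phase $\tau_0\in(\tau_w-2\pi,-\tau_w)$, between two windows. Compute the area $I$ of the frozen orbit through that point, and set $J=e^{\delta\tau_0}I$. We consider states with $I\le A_*$. By the argument of Sec. III A, these include all states that remain after transients.

**Proposition 2.** *Let $\delta<\delta_c$ and $\eta>0$, and let $\varepsilon$ be small. If $J\le m-\eta$, the solution does not cross $u=\beta$ in the coming window. If $J\ge m+\eta$, it first crosses $u=\beta$ between $-\tau_w$ and $\tau_g$, except for a set of states of area $O(e^{-c/\varepsilon})$.*

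*Proof.* The first claim follows from (7). By (F2), no crossing occurs before $-\tau_w$.

Suppose that $J\ge m+\eta$ and that no crossing occurs before $\tau_g$. Choose $\sigma<\tau_g$ with $G_L'<0$ on $[\sigma,\tau_g)$, and let $m_1>m$ be the minimum of $G_L$ on $[-\tau_w,\sigma]$.

A portion of the profile inside the left well starts either at $\tau_0$ or from the separatrix no later than $\sigma$. It therefore has $J\ge\min(m+\eta,m_1)$. So the profile lies on the separatrix on a fixed interval just before $\tau_g$. There are no right loops, and Lemma 2 excludes left loops on a fixed subinterval. On that subinterval, the solution remains in $|\xi|\le\rho$.

The difference $d$ of two such solutions satisfies $\ddot d+\varepsilon\delta\dot d=Qd$, where $Q$ is bounded below by a positive constant. Comparison with exponentials gives $|d|+|\dot d|=O(e^{-c/\varepsilon})$ at the middle of the subinterval. These states thus occupy an exponentially small area. Transport back to $\tau_0$ multiplies area by a factor independent of $\varepsilon$. ∎

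The lead time is at least $(|\tau_0|-\tau_w)/\omega$. For the potential and forcing amplitude of Ref. [3], it can be almost half a drive period. The proposition also shows that the typical first crossing happens while the drive is rising, as those authors observed.

The exceptional set cannot be removed, since it contains the solutions of Sec. III D. The same estimate on $d$ shows that all those solutions are exponentially close to one another at every crest. For them, no finite-precision reading of position and velocity at the crest reveals whether the cycle will be quiet or a burst.

## V. Discussion and Conclusions

Under a slow drive, one number decides whether the H-D oscillator can burst recurrently. Above $\delta_c$, no solution does. Below it, bursts occur in every order and with arbitrarily long quiet phases, and every finite pattern containing a quiet cycle is stable on an open parameter set. The threshold and the burst height both follow from the frozen separatrix. As $r$ approaches the static fold $g_c+b$, Eq. (5) gives $\delta_c\to\infty$, which agrees with the picture of Ref. [4].

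The results have two limits. First, $\omega_0$ is not explicit. The theorem covers the potential, the forcing amplitude and the ratio $\mu/\omega$ of Ref. [3] at sufficiently small $\omega$, but it does not certify the value $\omega=0.42$.

Second, the attractors that we construct are periodic, although their patterns may be arbitrarily long and irregular. Their basins are open but may be very thin, and they coexist with small-action motion that never leaves the deep well. We have not shown that the chaotic set in part (b) attracts. Proving that the numerically observed bursts lie on a strange attractor, and deriving their Weibull statistics, remain open problems.
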